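\documentclass[12pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dom}{dom}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\Rhat}{\widehat{\mathbb R}^d}

\newtheorem{ut}{Theorem}
\newtheorem{uc}[ut]{Corollary}
\newtheorem{up}{Proposition}
\newtheorem{obs}{Observation}
\newtheorem{ucl}{Claim}
\theoremstyle{definition}
\newtheorem{ur}{Remark}

\begin{document}

\title{Essential singularities and the Borel class of escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the escaping set of a transcendental entire or meromorphic function is never $G_{\delta\sigma}$, and that its bungee set is never $F_{\sigma\delta}$. The result on escaping sets also holds for quasimeromorphic maps with an essential singularity at infinity, in every dimension, and for Ahlfors islands maps that are not globally defined.
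\end{abstract}

\maketitle

\section{Introduction}

Since the work of Eremenko \cite{ere}, much of transcendental dynamics has been organized around the escaping set
$$I(f)=\{z\in\mathbb C: f^n(z)\to\infty\};$$
see the survey \cite{br}. Its definition makes it an $F_{\sigma\delta}$-set. Rempe \cite{rem} proved that it is not $F_\sigma$ when $f$ is transcendental entire, and observed that his argument also applies to meromorphic and quasiregular maps. For the exponential maps $f_a(z)=e^z+a$, Lipham \cite{lip} used a topological model of the Julia set to prove the stronger statement that $I(f_a)$ is not $G_{\delta\sigma}$. We know of no earlier result of that strength for general entire functions.

We will prove it for every transcendental entire or meromorphic function. Moreover, the obstruction is present near each point of the Julia set $J(f)$, and among orbits that grow as slowly as we like. The statement involves the \textit{bungee set} $\BU(f)$, which consists of the points whose orbits are unbounded but do not tend to $\infty$. Points that are eventually mapped to a pole belong to neither $I(f)$ nor $\BU(f)$.

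\begin{ut}\label{main}
If $f$ is a transcendental entire or meromorphic function, then $I(f)$ is not $G_{\delta\sigma}$.

More precisely, let $U\subset\mathbb C$ be an open set that meets $J(f)$, let $(a_n)$ be a real sequence tending to $+\infty$, and put
$$S=\{z\in U\cap J(f): |f^n(z)|\leq a_n\text{ for all large }n\}.$$
Then every $G_{\delta\sigma}$-subset of $\mathbb C$ that contains $S\cap I(f)$ meets $S\cap \BU(f)$.
\end{ut}

Polynomials have open escaping sets. So the escaping set of an entire function is either open or as complicated as its definition allows. Theorem \ref{main} also determines the class of the bungee set; see Figure \ref{fig}.

\begin{uc}\label{nowhere}
Let $f$ be a transcendental entire or meromorphic function. Then $\BU(f)$ is $G_{\delta\sigma}$ but not $F_{\sigma\delta}$. The space $J(f)\cap I(f)$ is nowhere $G_{\delta\sigma}$, and the spaces $J(f)\cap\BU(f)$ and $J(f)\setminus I(f)$ are nowhere $F_{\sigma\delta}$.
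\end{uc}

\begin{figure}[h]
\begin{tabular}{|c|c|c|c|c|}\hline
 & $F_\sigma$ & $G_\delta$ & $F_{\sigma\delta}$ & $G_{\delta\sigma}$\\ \hline
$I(f)$ & no \cite{rem} & no \cite[Lemma 2.4]{rem} & yes & no (Theorem \ref{main})\\ \hline
$\BU(f)$ & no \cite{rem} & no (Corollary \ref{nowhere}) & no (Corollary \ref{nowhere}) & yes\\ \hline
\end{tabular}
\caption{Borel classes for a transcendental entire function $f$.}\label{fig}
\end{figure}

Our method is local at the essential singularity, and it does not require the map to be holomorphic. The terms in the next theorem are explained in Section 2.

\begin{ut}\label{general}
The escaping set $I(f)$ is not $G_{\delta\sigma}$ in each of the following cases.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $W\subset\mathbb R^d$ is a domain with bounded complement, $d\geq2$, and $f:W\to\mathbb R^d\cup\{\infty\}$ is a quasimeromorphic map with no limit at $\infty$.
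\item $f:W\to X$ is an Ahlfors islands map with $W\neq X$.
\end{enumerate}
In case \textnormal{(b)} the same is true of the set of points whose orbits converge to any prescribed $p\in\partial W$.
\end{ut}

Part (a) includes all quasiregular self-maps of $\mathbb R^d$ of transcendental type. Part (b) implies that these Ahlfors islands maps never have $\sigma$-compact escaping sets, which Rempe suggested but left unproved \cite[Section 2]{rem}.

Lipham combined his theorem with a characterization of van Engelen to show that the spaces $J(f_a)\setminus I(f_a)$ are mutually homeomorphic for attracting and parabolic parameters $a$ \cite[Theorem 3]{lip}. With Corollary \ref{nowhere}, his reasoning needs no hypothesis other than dimension zero.

\begin{ut}\label{types}
Let $f$ range over all transcendental entire and meromorphic functions.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item The zero-dimensional spaces of the form $J(f)\setminus I(f)$ or $J(f)\cap\BU(f)$ are all homeomorphic to one another.
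\item Every zero-dimensional space of the form $J(f)\cap I(f)$ is homeomorphic to $\mathbb Q^\omega$.
\end{enumerate}
\end{ut}

For example, $e^z-1$, $z+1+e^{-z}$ and $\tan z$ have homeomorphic sets of non-escaping Julia points, and the escaping Julia points of $\tan z$ form a copy of $\mathbb Q^\omega$.

\subsection*{Ideas in the proofs}
A general function has no usable model of its Julia set. We work instead with a \textit{ladder}: a sequence of compact sets tending to $\infty$, each of which covers itself and its neighbors under $f$. Every walk on the ladder is followed by an orbit. The orbit need not be unique or depend continuously on the walk, but compactness is enough to carry the Baire category argument of \cite{lip} from walks to orbits (Section 3).

Chains of covering sets were used to construct slow orbits by Rippon and Stallard \cite{rs1,rs2}, Nicks \cite{nic} and Warren \cite{war}, and Rempe's theorem rests on such orbits. For our purpose an orbit must be able to return from any height to any earlier level without falling much below that level. We arrange this in two steps. In the absence of poles, every point near $\infty$ has a backward orbit that enters a fixed bounded set (Section 4). Cutting such orbits at their last visit to a large ball then produces a ladder (Section 5). When there are poles near $\infty$, the construction is much shorter.

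\section{Preliminaries}

\subsection{Partially defined maps}\label{setting}
Throughout, $X$ is a compact metric space, $W\subset X$ is open, $p\in X\setminus W$, and $f:W\to X$ is continuous and open. Each iterate $f^n$ is continuous and open on its open domain $\dom(f^n)$. We write $f^n[A]$ for the image of $A\cap\dom(f^n)$. The points whose whole orbits lie in $W$ form a $G_\delta$-set $W_\infty$. Put
\begin{align*}
I(f,p)&=\{x\in W_\infty: f^n(x)\to p\},\\
\BU(f,p)&=\{x\in W_\infty: (f^n(x))\text{ has both $p$ and a point of $W$ as limit points}\}.
\end{align*}
For a meromorphic function we take $X=\widehat{\mathbb C}$, $W=\mathbb C$ and $p=\infty$, and these sets are $I(f)$ and $\BU(f)$. In Theorem \ref{general}(a) we take $X=\Rhat=\mathbb R^d\cup\{\infty\}$ and $I(f)=I(f,\infty)$.

\begin{obs}\label{lift}
If $V\subset X$ is open and $C\subset f[V]$ is compact, then $C\subset f[L]$ for some compact $L\subset V\cap W$.
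\end{obs}

\begin{proof}
Exhaust $V\cap W$ by an increasing sequence of open sets with compact closures in $V\cap W$. Their images form an increasing open cover of $C$.
\end{proof}

\subsection{Julia sets}\label{julia}
Let $f$ be a transcendental entire or meromorphic function. The \textit{Julia set} $J(f)$ consists of the $z\in\mathbb C$ that have no neighborhood on which the iterates are all defined and form a normal family. We use the following standard facts \cite{ber}.
\begin{itemize}
\item $J(f)$ is closed in $\mathbb C$, unbounded, and without isolated points.
\item If $f(z)\in J(f)$, then $z\in J(f)$.
\item If an open set $U$ meets $J(f)$, then $\bigcup_{m\geq0}f^m[U]$ omits at most two points.
\end{itemize}
The last is Montel's theorem when $U\subset W_\infty$, and Picard's theorem otherwise.

\subsection{Quasiregular maps}
We refer to \cite{ric} for the definitions of $K$-quasiregular maps, which take values in $\mathbb R^d$, and $K$-quasimeromorphic maps, which take values in $\Rhat$. Non-constant maps of either kind are open and discrete, and have positive local index at each point. A uniformly bounded family of $K$-quasiregular maps is normal, and its limit functions are quasiregular (possibly constant).

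We need three further results, for fixed $d\geq 2$ and $K\geq1$. For Theorem \ref{main} only the holomorphic case is required, where they are the classical theorems of Picard, Montel and Harnack.

\begin{up}[Rickman \cite{ric0}]\label{picard}
If $f$ is quasimeromorphic in a punctured neighborhood of $\infty$ and has no limit at $\infty$, then all but finitely many points of $\Rhat$ have unbounded pre-image.
\end{up}

\begin{up}[Miniowitz \cite{min}]\label{montel}
There is an integer $q=q(d,K)\geq2$ with the following property. Let $g_n:D\to\mathbb R^d$ be $K$-quasiregular maps on a domain $D$, and let $C,\delta>0$. Suppose that each $g_n$ omits $q$ points which have norm at most $C$ and mutual distances at least $\delta$. If $L\subset D$ is compact and $\max_L|g_n|\to\infty$, then $\min_L|g_n|\to\infty$.
\end{up}

\noindent Here the omitted points may depend on $n$. Indeed, $(g_n)$ is normal by \cite[Theorem 5]{min}. Each limit function takes the value $\infty$ on $L$, and so is identically $\infty$ by Hurwitz's theorem.

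\begin{up}[{\cite[Chapter VI]{ric}}]\label{harnack}
There is $\theta=\theta(d,K)$ such that if $g$ is $K$-quasiregular and $|g|>1$ on a ball $B(x,2t)$, then
$$\sup_{B(x,t)}\log|g|\leq\theta\inf_{B(x,t)}\log|g|.$$
\end{up}

\subsection{Ahlfors islands maps}\label{islands}
Let $X$ be a compact connected Riemann surface and let $W\subsetneq X$ be open and non-empty. Following Epstein, a holomorphic map $f:W\to X$ is an \textit{Ahlfors islands map} if there is $k$ with the following property; see \cite[Definition 2.1]{rr}. Given $k$ Jordan domains with disjoint closures, and a connected open set $V$ that meets $\partial W$, each hyperbolic component of $V\cap W$ contains a domain which $f$ maps conformally onto one of the Jordan domains. The escaping set $I(f)$ consists of the points of $W_\infty$ whose orbits tend to $\partial W$.

Such a map is non-constant on each component of $W$, hence open. By taking small discs around omitted values, we also see that
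\begin{equation}\label{cofinite}
X\setminus f[V]\text{ has fewer than $k$ points whenever $V$ is open and meets }\partial W.
\end{equation}

\subsection{Borel sets and Baire category}
A $G_{\delta\sigma}$-set is a countable union of $G_\delta$-sets, and the $F_{\sigma\delta}$-sets are the complements of the $G_{\delta\sigma}$-sets. For subsets of separable completely metrizable spaces, both properties are topological invariants, by Lavrentiev's theorem \cite[Theorem 3.9]{kec}. We always mean them in this absolute sense. A space is \textit{nowhere} $G_{\delta\sigma}$ if none of its non-empty open subsets is $G_{\delta\sigma}$, and similarly for $F_{\sigma\delta}$.

A space is \textit{first category} if it is a countable union of nowhere dense subsets. A space with a dense completely metrizable subspace is \textit{Baire}.

\section{A symbolic model of escape}

\subsection{Walks}
A \textit{walk} is a sequence $s=s_0s_1s_2\ldots$ of non-negative integers with $s_0=0$ and $|s_{n+1}-s_n|\leq1$ for all $n$. Since $s_n\leq n$, the space $\Sigma$ of walks is compact in the product topology. Let
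$$\Sigma_I=\{s\in\Sigma:s_n\to\infty\}\quad\text{and}\quad
\Sigma_{\BU}=\{s\in\Sigma\setminus\Sigma_I: s\text{ is unbounded}\}.$$
If $u$ is a finite initial segment of a walk and its last entry is at least $k$, let $P(u,k)$ be the set of walks which begin with $u$ and have all later entries at least $k$. This set is compact and non-empty.

\begin{obs}\label{walks}\
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Sigma_{\BU}$ contains a dense $G_\delta$-subset of $P(u,k)$.
\item Each non-empty open subset of $P(u,k)$ contains a set of the form $P(u',k+1)$.
\end{enumerate}
\end{obs}

\begin{proof}
For each $j$, the walks that exceed $j$ at some time, and equal $k$ at some time after $j$, form a dense open subset of $P(u,k)$. Intersecting over $j$ gives (a). For (b), take a sufficiently long initial segment of a walk in the open set, and append one upward step.
\end{proof}

The fact that $\Sigma_I$ is not $G_{\delta\sigma}$ is a version of a classical example; see \cite[Section 23.A]{kec}. Saint Raymond \cite{sr} showed that Borel classes cannot be lowered by taking pre-images under continuous surjections of compact metric spaces. We need a separation form of these two facts, and prove it directly. The diagonal construction follows that of \cite[Theorem 6]{lip}.

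\begin{ut}\label{sep}
Let $\pi:Z\to\Sigma$ be a continuous surjection, where $Z$ is a compact metric space. Every $G_{\delta\sigma}$-subset of $Z$ that contains $\pi^{-1}[\Sigma_I]$ meets $\pi^{-1}[\Sigma_{\BU}]$.
\end{ut}

\begin{proof}
Let $G_0,G_1,\ldots$ be $G_\delta$-subsets of $Z$ that miss $\pi^{-1}[\Sigma_{\BU}]$. We will construct compact sets $Z_0\supset Z_1\supset\ldots$ and initial segments $u_k$ such that
$$\pi[Z_k]=P(u_k,k)\quad\text{and}\quad Z_{k+1}\cap G_k=\varnothing.$$
Any point of $\bigcap_kZ_k$ will then lie in $\pi^{-1}[\Sigma_I]$ and in no $G_k$, which proves the theorem.

Start with $Z_0=Z$ and $u_0=\langle0\rangle$. Given $Z_k$ and $u_k$, put $P=P(u_k,k)$. The fibers of $\pi$ are compact, so by Zorn's lemma there is a minimal compact set $Y\subset Z_k$ with $\pi[Y]=P$. For a non-empty relatively open $V\subset Y$, put
$$V^*=P\setminus\pi[Y\setminus V].$$
This set is open in $P$, it is non-empty by minimality, and $Y\cap\pi^{-1}[V^*]\subset V$. It follows that each dense subset of $P$ has dense pre-image in $Y$.

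By Observation \ref{walks}(a), $\pi^{-1}[\Sigma_{\BU}]$ therefore contains a dense $G_\delta$-subset of $Y$. Two dense $G_\delta$-subsets of $Y$ must meet, so $G_k\cap Y$ is not dense in $Y$. Choose a non-empty relatively open $V\subset Y$ that misses $G_k$. By Observation \ref{walks}(b) there is $u_{k+1}$ with $P(u_{k+1},k+1)\subset V^*$. The set
$$Z_{k+1}=Y\cap\pi^{-1}[P(u_{k+1},k+1)]$$
lies in $V$ and has the required image.
\end{proof}

\subsection{Ladders}
Let $f:W\to X$ and $p$ be as in Section \ref{setting}. Two non-empty compact sets $B,B'\subset W$ are \textit{linked} if
$$B\cup B'\subset f[B]\cap f[B'].$$
In particular, they are linked if $B\subset B'\subset f[B]$. A \textit{ladder at $p$} is a sequence $(B_k)_{k\geq0}$ of non-empty compact subsets of $W$ such that
\begin{itemize}
\item $B_k$ and $B_{k+1}$ are linked for every $k$, and
\item $B_k\to p$, meaning that each neighborhood of $p$ contains all but finitely many $B_k$.
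\end{itemize}
The sets may overlap. A point $x\in W_\infty$ \textit{follows} the walk $s$ if $f^n(x)\in B_{s_n}$ for all $n\geq0$.

\begin{ur}\label{repeat}
A ladder remains a ladder if we delete finitely many initial terms, or repeat each term finitely many times.
\end{ur}

\begin{ur}\label{code}
Suppose that $x$ follows $s$. If $s\in\Sigma_I$, then $x\in I(f,p)$. If $s\in\Sigma_{\BU}$, then the orbit of $x$ accumulates at $p$ and visits some $B_k$ infinitely often, so $x\in\BU(f,p)$.
\end{ur}

The next observation is the usual covering argument; compare \cite[Lemma 1]{rs1}.

\begin{obs}\label{follow}
The set $\{\langle x,s\rangle\in B_0\times\Sigma:x\text{ follows }s\}$ is compact, and every walk is followed by some point.
\end{obs}

\begin{proof}
Suppose that $x_j\to x$ and that, for each $n$, we have $f^n(x_j)\in B_{s_n}$ for all large $j$. The sets $B_k$ are compact subsets of $W$, so induction on $n$ gives $f^n(x)=\lim_jf^n(x_j)\in B_{s_n}$. Thus $x$ follows $s$. This shows that the set in question is closed.

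Now let $s$ be any walk. Since $B_{s_{n+1}}\subset f[B_{s_n}]$, for each $j$ we can pull back a point of $B_{s_j}$ to get $x_j$ with $f^n(x_j)\in B_{s_n}$ for all $n\leq j$. By the first paragraph, any limit point of $(x_j)$ follows $s$.
\end{proof}

\begin{ut}\label{criterion}
Let $(B_k)$ be a ladder at $p$, and let $U\subset W$ be an open set with $B_0\subset\bigcup_{m\geq0}f^m[U]$. Let $T$ be the set of $x\in U$ such that some iterate $f^m(x)$ follows a walk. Then every $G_{\delta\sigma}$-subset of $X$ that contains $T\cap I(f,p)$ meets $T\cap\BU(f,p)$.
\end{ut}

\begin{proof}
The iterates of $f$ are open and $B_0$ is compact. Hence there are finitely many integers $m_i\geq0$ and compact sets $L_i\subset U\cap\dom(f^{m_i})$ such that the sets $f^{m_i}[L_i]$ cover $B_0$. By Observation \ref{follow},
$$Z=\bigcup_i\{\langle x,s\rangle\in L_i\times\Sigma: f^{m_i}(x)\text{ follows }s\}$$
is compact and its projection $\pi:Z\to\Sigma$ is onto. Let $\xi:Z\to X$ be the other projection. By Remark \ref{code}, $\xi$ maps $\pi^{-1}[\Sigma_I]$ into $T\cap I(f,p)$, and $\pi^{-1}[\Sigma_{\BU}]$ into $T\cap\BU(f,p)$. If $G$ is a $G_{\delta\sigma}$-set containing $T\cap I(f,p)$, we can now apply Theorem \ref{sep} to $\xi^{-1}[G]$.
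\end{proof}

\section{Backward orbits near an essential singularity}\label{back}

Write $\Omega_r=\{x\in\mathbb R^d:|x|>r\}$. In this section $\rho>0$ is fixed, and $f$ is a $K$-quasiregular map which is defined on a connected open neighborhood of $\{x\in\mathbb R^d:|x|\geq\rho\}$ and has no limit at $\infty$. In particular, $f$ has no poles there. For $r\geq\rho$ let
$$M(r)=\max\{|f(x)|:\rho\leq|x|\leq r\}.$$
This function is continuous and non-decreasing, and it is unbounded by Proposition \ref{picard}. Since $f$ is open, the maximum is attained on $\{|x|=r\}$ when $r$ is large.

For maps defined on all of $\mathbb R^d$, the following is due to Bergweiler \cite[Lemmas 3.3 and 3.4]{ber2}.

\begin{up}\label{growth}
As $r\to\infty$, we have $M(\lambda r)/M(r)\to\infty$ for every $\lambda>1$, and $\log M(r)/\log r\to\infty$.
\end{up}

\begin{proof}
Suppose that $M(\lambda r_n)/M(r_n)$ is bounded for some sequence $r_n\to\infty$. Choose $a\in\mathbb R^d$ with $|a|>M(\rho)$ and with unbounded pre-image. The maps
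$$g_n(x)=\frac{f(r_nx)-a}{M(r_n)},\qquad \rho/r_n<|x|<\lambda,$$
are uniformly bounded. After passing to a subsequence, they converge locally uniformly on $\{0<|x|<\lambda\}$ to a quasiregular map $g$ with $\max_{|x|=1}|g|=1$. The zero set of $g$ is discrete, so it misses some sphere $\{|x|=t\}$ with $0<t<1$. The degree of $g_n/|g_n|$ on that sphere is then eventually constant.

On the other hand, this degree equals the degree of $(f-a)/|f-a|$ on $\{|x|=\rho\}$, plus the sum of the local indices of $f$ at its $a$-points in $\{\rho<|x|<tr_n\}$. That sum tends to infinity, a contradiction. The second limit follows from the first by repeated doubling of $r$.
\end{proof}

Say that $w\in\Omega_\rho$ is \textit{$R$-reachable} if there are $n\geq0$ and $x_0,\ldots,x_n\in\Omega_\rho$ such that $|x_0|<R$, $f(x_j)=x_{j+1}$ for $j<n$, and $x_n=w$.

\begin{ut}\label{descent}
There is $R>\rho$ such that every point of $\Omega_\rho$ is $R$-reachable.
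\end{ut}

The rescaling on spheres and radial segments in the proof is adapted from \cite[Section 3]{nic}. The use of Harnack's inequality comes from Bergweiler and Nicks' treatment of the pits effect \cite[Section 8]{bn}.

\begin{proof}
Let $q$ be given by Proposition \ref{montel}. Fix radii $1<t_1<\ldots<t_q<2$ and distinct unit vectors $v_1,\ldots,v_q$. Put
$$\Gamma_i=\{x:|x|=t_i\}\quad\text{and}\quad\Lambda_j=\{tv_j:1\leq t\leq t_q\}.$$
Choose $\delta>0$ so small that the open $\delta$-neighborhoods $\Gamma_i^\delta$ and $\Lambda_j^\delta$ lie in $\{1/2<|x|<2\}$, the sets $\Gamma_i^\delta$ have mutual distances at least $\delta$, and so do the sets $\Lambda_j^\delta$.

Call $E\subset\mathbb R^d$ \textit{spread at scale $r$} if $r^{-1}E$ contains $q$ points of $\{1/2<|x|<2\}$ with mutual distances at least $\delta$. If $E$ is not spread at scale $r$, then $r^{-1}E$ misses some $\Gamma_i^\delta$ and some $\Lambda_j^\delta$.

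\begin{ucl}\label{spread}
For all large $r$, the pre-image under $f$ of any set that is spread at scale $M(r)$ is spread at scale $r$.
\end{ucl}

\begin{proof}[Proof of Claim \ref{spread}]
Otherwise there are $r_n\to\infty$, sets $E_n$ spread at scale $M(r_n)$, and fixed indices $i$ and $j$, such that $r_n^{-1}f^{-1}[E_n]$ misses the domain $D=\Gamma_i^\delta\cup\Lambda_j^\delta$. On $D$, the map $g_n(x)=f(r_nx)/M(r_n)$ omits $q$ points which have norm less than $2$ and mutual distances at least $\delta$. For large $n$ we have $|g_n(v_j)|\leq1$, whereas
$$\max_{\Gamma_i}|g_n|=\frac{M(t_ir_n)}{M(r_n)}\to\infty$$
by Proposition \ref{growth}. This contradicts Proposition \ref{montel} with $L=\Gamma_i\cup\Lambda_j$.
\end{proof}

Choose $r_*>2\rho$ so that Claim \ref{spread} and the inequality $M(r)\geq2r$ hold for all $r\geq r_*$. Put $R_*=2M(r_*)$, and let $E$ be the set of points of $\Omega_\rho$ that are not $R_*$-reachable. Then
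\begin{equation}\label{E}
E\subset\{|x|\geq R_*\}\quad\text{and}\quad f^{-1}[E]\cap\Omega_\rho\subset E.
\end{equation}
If $E$ is bounded, then any $R\geq R_*$ with $E\subset\{|x|<R\}$ is as required. So assume that $E$ is unbounded.

We first note that $E$ is not spread at any scale. For if it is spread at scale $\sigma$, then $\sigma>M(r_*)$ by \eqref{E}. Hence $\sigma=M(r)$ for some $r$ with $r_*<r\leq\sigma/2$. By Claim \ref{spread} and \eqref{E}, $E$ is spread at scale $r$. Repeating this step eventually gives a scale below $M(r_*)$, which is impossible.

Thus for every $r\geq r_*$ there is an index $i(r)$ such that $r\Gamma_{i(r)}^\delta$ misses $E$. By \eqref{E}, $f$ omits every point of $E$ on $r\Gamma_{i(r)}^\delta$.

\begin{ucl}\label{minmod}
For all large $r$, we have $|f|>4r$ on the sphere $r\Gamma_{i(r)}$.
\end{ucl}

\begin{proof}[Proof of Claim \ref{minmod}]
It is enough to consider a sequence $r_n\to\infty$ along which $i(r_n)=i$ is constant. On $\Gamma_i^\delta$, the maps $h_n(x)=f(r_nx)$ omit $q$ fixed points of $E$. Also $\max_{\Gamma_i}|h_n|=M(t_ir_n)\to\infty$. By Proposition \ref{montel}, for large $n$ we have $|h_n|>1$ on the closed $\delta/2$-neighborhood of $\Gamma_i$.

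Cover the connected set $\Gamma_i$ by finitely many balls of radius $\delta/4$ centered on it, and apply Proposition \ref{harnack} to each. This gives $c>0$ such that
$$\min_{\Gamma_i}\log|h_n|\geq c\max_{\Gamma_i}\log|h_n|\geq c\log M(r_n)$$
for all large $n$. By Proposition \ref{growth}, the right side eventually exceeds $\log(4r_n)$.
\end{proof}

Now let $|w|$ be large, and apply Claim \ref{minmod} with $r=|w|/4$. We obtain $t\in(\rho,|w|/2)$ such that
$$M(\rho)<|w|<\mu,\quad\text{where }\mu=\min_{|x|=t}|f(x)|.$$
Let $A=\{\rho<|x|<t\}$ and $V=\{M(\rho)<|y|<\mu\}$. The set $V$ misses $f[\partial A]$, so $f[A]\cap V=f[\overline A]\cap V$ is both open and closed in $V$. It is non-empty by the intermediate value theorem. Since $V$ is connected, $w\in f[A]$.

We have found $R>\rho$ such that every $w$ with $|w|\geq R$ has a pre-image $x$ with $\rho<|x|<|w|/2$. By taking such pre-images repeatedly, we see that every point of $\Omega_\rho$ is $R$-reachable.
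\end{proof}

\section{Constructing ladders}

In the setting of Section \ref{setting}, say that $f$ has the \textit{Picard property} at $p$ if there is a neighborhood $N$ of $p$ such that
$$N\setminus\{p\}\subset f[O]\quad\text{for every neighborhood $O$ of }p.$$
A \textit{gate} is a non-empty open set $V\subset X$ such that $p\notin\overline V$ and $f[V]\cup\{p\}$ is a neighborhood of $p$. For instance, a small ball around a pole is a gate when $p=\infty$.

\begin{up}\label{gates}
If $f$ has the Picard property at $p$, and every neighborhood of $p$ contains a gate, then $f$ has a ladder at $p$.
\end{up}

\begin{proof}
Choose gates $V_k\to p$ with $\overline{V_k}\subset N\setminus\{p\}$. Then choose open neighborhoods $O_k$ of $p$ such that $O_k\to p$ and $O_k\setminus\{p\}\subset f[V_j]$ whenever $|j-k|\leq1$.

By the Picard property and Observation \ref{lift}, there are compact sets $A_k\subset O_k\cap W$ such that $\overline{V_j}\subset f[A_k]$ whenever $|j-k|\leq1$. For these indices we also have $A_j\subset f[V_k]$, because $p\notin W$. So Observation \ref{lift} provides compact sets $L_k\subset V_k\cap W$ such that $A_j\subset f[L_k]$ whenever $|j-k|\leq1$. The sets $B_k=A_k\cup L_k$ form a ladder.
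\end{proof}

\begin{up}\label{nopoles}
If $f$ is as in Section \ref{back}, then $f$ has a ladder at $\infty$.
\end{up}

\begin{proof}
Take $R$ from Theorem \ref{descent}. By Proposition \ref{picard} we may increase $R$ so that every $w\in\mathbb R^d$ with $|w|\geq R$ has unbounded pre-image.

Fix $r\geq R$ and define
$$V_0=\{r<|x|<r+M(r)+1\},\qquad V_{n+1}=V_0\cup(f[V_n]\cap\Omega_r).$$
These sets are open and bounded, and they increase with $n$. We show that their union is $\Omega_r$. Given $w\in\Omega_r$, take an orbit $x_0,\ldots,x_n=w$ in $\Omega_\rho$ with $|x_0|<R$. Let $j$ be the last index with $|x_j|\leq r$. Then $j<n$ and $r<|x_{j+1}|\leq M(r)$, so $x_{j+1}\in V_0$. All later points lie in $\Omega_r$, and hence $w\in V_{n-j-1}$.

It follows that the increasing open sets $f[V_n]$ cover $f[\Omega_r]$, which contains $\{|x|\geq R\}$. In particular $V_0\subset f[V_n]$ for large $n$, and then $V_{n+1}\subset f[V_n]$. Take closures, delete finitely many initial terms, and reindex. We obtain non-empty compact sets $C^r_0\subset C^r_1\subset\ldots$ in $\{|x|\geq r\}$ such that
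\begin{enumerate}[label=(\roman*)]
\item $C^r_{n+1}\subset f[C^r_n]$ for every $n$,
\item each compact subset of $\Omega_r$ lies in some $C^r_n$, and
\item each compact subset of $\{x\in\mathbb R^d:|x|\geq R\}$ lies in some $f[C^r_n]$.
\end{enumerate}

Fix such a sequence for each $r\in\{R,R+1,R+2,\ldots\}$. For one of these $r$, write $C_n=C_n^r$ and $C'_n=C_n^{r+1}$. By (ii) there is $n$ with $C'_0\subset C_n$, and by (iii) there is $m$ with $C_n\subset f[C'_m]$. Consider the finite sequence
$$C_0,\ \ldots,\ C_n=C_n\cup C'_0,\ \ldots,\ C_n\cup C'_m,\ C'_m,\ \ldots,\ C'_0.$$
Any two consecutive terms are nested. The larger one lies in the image of the smaller one, by (i) and the choice of $m$. So consecutive terms are linked.

This sequence runs from $C_0^r$ to $C_0^{r+1}$, and all of its terms lie in $\{|x|\geq r\}$. Concatenating these sequences for $r=R,R+1,\ldots$ gives a ladder at $\infty$.
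\end{proof}

\begin{ut}\label{ladders}
A map as in Theorem \ref{general}\textnormal{(a)} has a ladder at $\infty$. A map as in Theorem \ref{general}\textnormal{(b)} has a ladder at every $p\in\partial W$.
\end{ut}

\begin{proof}
In case (a), $f$ has the Picard property at $\infty$ by Proposition \ref{picard}. If its poles form an unbounded set, apply Proposition \ref{gates}. Otherwise apply Proposition \ref{nopoles} to the restriction of $f$ to the exterior of a large ball. A ladder for this restriction is also a ladder for $f$.

In case (b), \eqref{cofinite} shows that fewer than $k$ points of $X$ are omitted on some neighborhood of $p$. So $f$ has the Picard property at $p$. A small disc around a point of $\partial W\setminus\{p\}$ is a gate by \eqref{cofinite}, and a small disc around a point of $f^{-1}(p)$ is a gate by openness. If points of either kind accumulate at $p$, then Proposition \ref{gates} applies.

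If they do not, then some punctured disc around $p$ lies in $W$ and is mapped into $X\setminus\{p\}$. By \eqref{cofinite}, $f$ has no limit at $p$. The great Picard theorem for Riemann surfaces \cite{roy} implies that a holomorphic map from a punctured disc into $X\setminus\{p\}$ has a limit in $X$ at the puncture, provided $X\setminus\{p\}$ is hyperbolic. Therefore $X\setminus\{p\}$ is not hyperbolic, and $X$ is the Riemann sphere. We may take $p=\infty$ and apply case (a) on the punctured disc.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{general}}

\begin{proof}[Proof of Theorem \ref{general}]
Let $p=\infty$ in case (a), and let $p\in\partial W$ be arbitrary in case (b). By Theorem \ref{ladders} and Theorem \ref{criterion} with $U=W$, no $G_{\delta\sigma}$-set contains $I(f,p)$ and misses $\BU(f,p)$. Both $I(f)$ and $I(f,p)$ contain the first set and miss the second.
\end{proof}

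\begin{proof}[Proof of Theorem \ref{main}]
Replacing $a_n$ by $\inf_{j\geq n}a_j$ can only shrink $S$, so we may assume that $(a_n)$ is non-decreasing. By Theorem \ref{ladders}, $f$ has a ladder $(B_k)$ at $\infty$.

We first show that $B_0$ meets $J(f)$. Let $z_j$ follow the walk which stays at $0$ for $j$ steps and moves up at every later step. Then $z_j\in I(f)$. By Observation \ref{follow}, a subsequence of $(z_j)$ converges to a point $z$ whose whole orbit lies in $B_0$. If $z\notin J(f)$, then the iterates would be spherically equicontinuous at $z$, and all nearby points would have bounded orbits. So $z\in B_0\cap J(f)$. By Remark \ref{repeat}, the same argument shows that every $B_k$ meets $J(f)$.

Since $J(f)$ is closed and backward invariant, the sets $B_k\cap J(f)$ again form a ladder. Thus we may assume that $B_k\subset J(f)$ for all $k$. The set $\bigcup_mf^m[U]$ omits at most two points, so after deleting initial terms we may assume that it contains $B_0$. Finally, by repeating each term sufficiently often we can arrange that
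$$B_0\cup\ldots\cup B_n\subset\{|z|\leq a_n\}\quad\text{for all large }n.$$

Let $T$ be as in Theorem \ref{criterion}. Suppose that $z\in T$, and that $f^m(z)$ follows the walk $s$. Then $z\in U\cap J(f)$. Since $s_n\leq n$, we have $|f^{m+n}(z)|\leq a_n\leq a_{m+n}$ for all large $n$. Hence $T\subset S$, and Theorem \ref{criterion} gives the second assertion. The first follows because $I(f)$ and $\BU(f)$ are disjoint.
\end{proof}

\begin{ur}\label{dense}
Apply Theorem \ref{main} to the $G_{\delta\sigma}$-sets $\varnothing$ and $\mathbb C$. We find that $S\cap I(f)$ and $S\cap\BU(f)$ are non-empty. In particular, $J(f)\cap I(f)$ and $J(f)\cap\BU(f)$ are dense in $J(f)$. This also recovers the slow escape theorem of Rippon and Stallard \cite[Theorem 1]{rs1}.
\end{ur}

\begin{proof}[Proof of Corollary \ref{nowhere}]
The iterates are continuous on the $G_\delta$-set $W_\infty$. Therefore $I(f)$ is $F_{\sigma\delta}$, and the points of $W_\infty$ with unbounded orbits form a $G_\delta$-set. Removing the first set from the second leaves $\BU(f)$, which is thus $G_{\delta\sigma}$.

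Let $U$ be an open set that meets $J(f)$. By Theorem \ref{main}, $U\cap J(f)\cap I(f)$ is not $G_{\delta\sigma}$. Next, suppose that
$$U\cap J(f)\cap\BU(f)\subset A\subset\mathbb C\setminus I(f).$$
Then $\mathbb C\setminus A$ is not $G_{\delta\sigma}$ by Theorem \ref{main}, so $A$ is not $F_{\sigma\delta}$. This applies when $A$ is $\BU(f)$, $U\cap J(f)\cap\BU(f)$ or $U\cap J(f)\setminus I(f)$.
\end{proof}

\section{Proof of Theorem \ref{types}}

We follow \cite[Section 6]{lip} in using van Engelen's characterizations. All spaces in the next statement are non-empty, separable and metrizable. \textit{Zero-dimensional} means that the clopen sets form a basis.

\begin{up}[{van Engelen \cite{ve1}, \cite[Appendix]{ve2}}]\label{engelen}
Up to homeomorphism,
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item exactly one zero-dimensional $G_{\delta\sigma}$-space is Baire and nowhere $F_{\sigma\delta}$, and
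\item $\mathbb Q^\omega$ is the only zero-dimensional $F_{\sigma\delta}$-space that is first category and nowhere $G_{\delta\sigma}$.
\end{enumerate}
\end{up}

\begin{proof}[Proof of Theorem \ref{types}]
The Borel conditions in Proposition \ref{engelen} hold by Corollary \ref{nowhere} and the fact that $I(f)$ is $F_{\sigma\delta}$. For the category conditions we recall why dense orbits are typical; compare \cite[Lemma 1]{bd}.

If an open set $V\subset\mathbb C$ meets $J(f)$, then by Section \ref{julia} the points of $J(f)$ with an iterate in $V$ form a dense open subset of $J(f)$. Also, $J(f)\setminus W_\infty$ is countable and $J(f)$ has no isolated points. Letting $V$ run through a countable basis, we see that
$$H=\{z\in J(f)\cap W_\infty:\text{the closure of the orbit of $z$ contains }J(f)\}$$
is a dense $G_\delta$-subset of $J(f)$. Since $J(f)$ is unbounded and has no isolated points, $H\subset\BU(f)$.

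Thus $J(f)\cap\BU(f)$ and $J(f)\setminus I(f)$ are Baire. The set $J(f)\cap I(f)$ misses $H$, and it is dense in $J(f)$ by Remark \ref{dense}. So it is first category. Both parts now follow from Proposition \ref{engelen}.
\end{proof}

\begin{ur}
It remains to justify the examples in the introduction. Lipham proved that $J(f)\setminus I(f)$ lies in a zero-dimensional set when $f=f_a$ has an attracting or parabolic cycle, and when $f(z)=z+1+e^{-z}$ \cite[Theorem 8 and Corollary 11]{lip1}.

For $f(z)=\lambda\tan z$ with $\lambda>0$, the upper and lower half-planes are invariant, so $J(f)\subset\mathbb R$. By Remark \ref{dense}, neither $J(f)\cap I(f)$ nor $J(f)\setminus I(f)$ contains an interval. Both are therefore zero-dimensional, and both parts of Theorem \ref{types} apply.
\end{ur}

\end{document}
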